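\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setting}[theorem]{Setting}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cRHom}{\mathbf{R}\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\End}{End}
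\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\str}{str}

\title[Non-minimal irregular surfaces]{Semiorthogonal decompositions of non-minimal irregular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a surface of non-negative Kodaira dimension with $H^1(X,\cO_X)\neq0$ or $H^2(X,\cO_X)\neq0$, and suppose that the morphism to its minimal model $Y$ has reduced fibers. We prove that every semiorthogonal decomposition of the derived category of $X$ can be refined to one consisting of exceptional objects and a single copy of the derived category of $Y$. In particular the Jordan--H\"older property holds and there are no phantoms. The proof rests on a structure theorem for semiorthogonal decompositions of nodal curves.
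\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The minimal model program of a surface is visible in its derived category. If $f\colon X\to Y$ is a composition of $n$ blowups of points on smooth projective surfaces, then Orlov's formula~\cite{Orl} gives a semiorthogonal decomposition (SOD)
\begin{equation}\label{eq:Orlov}
\D(X)=\langle e_1,\dots,e_n,f^*\D(Y)\rangle
\end{equation}
with exceptional objects $e_i$. For a minimal model $Y$, the last component usually cannot be decomposed further.

\begin{theorem}[{\cite[Theorem~1.7]{Oka}, \cite{Pir25}}]\label{thm:known}
Let $Y$ be a surface with nef canonical class such that $H^1(Y,\cO_Y)\neq0$ or $H^2(Y,\cO_Y)\neq0$. Then $\D(Y)$ has no non-trivial SOD.
\end{theorem}

The irregular case is the main theorem of Okawa's paper~\cite{Oka}. The remaining case was conjectured there and proved by Pirozhkov.

Okawa regards Theorem~\ref{thm:known} as the first case of a wider expectation, namely that the SODs of a variety which is \emph{not} minimal are also accounted for by its minimal model program~\cite[Hypothesis~1.3]{Oka}. For surfaces of non-negative Kodaira dimension he predicts that all SODs are induced by exceptional collections~\cite[Hypothesis~1.9]{Oka}. Our main result extends Theorem~\ref{thm:known} in this direction.

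\begin{theorem}[$=$Theorem~\ref{thm:main}]\label{thm:main-intro}
Let $X$ be a surface of non-negative Kodaira dimension with $H^1(X,\cO_X)\neq0$ or $H^2(X,\cO_X)\neq0$. Suppose that the morphism $f\colon X\to Y$ to the minimal model, a composition of $n$ blowups, has reduced fibers. Then every SOD of $\D(X)$ can be refined to an SOD with $n+1$ components, of which one is equivalent to $\D(Y)$ and each of the others is generated by an exceptional object.
\end{theorem}

Theorem~\ref{thm:known} is the case $n=0$. The fibers of $f$ are reduced exactly when no center of a blowup is the intersection point of two exceptional curves. Thus we allow trees of infinitely near points of any depth and with any branching, as long as there is no satellite point.

\begin{corollary}[$=$Corollary~\ref{cor:JH}]
For $X$ as in Theorem~\ref{thm:main-intro}, the category $\D(X)$ has the Jordan--H\"older property and contains no phantom or quasi-phantom subcategory. Every exceptional collection in $\D(X)$ extends to one of length $n$ whose orthogonal is equivalent to $\D(Y)$.
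\end{corollary}

For surfaces with acyclic structure sheaf the Jordan--H\"older property can fail~\cite{BGS}, and phantoms exist~\cite{Kra}.

We deduce Theorem~\ref{thm:main-intro} from a relative statement, in which $Y$ is arbitrary. See Definition~\ref{def:linear} for $f$-linearity.

\begin{theorem}[$=$Theorem~\ref{thm:relative}]\label{thm:relative-intro}
Let $f\colon X\to Y$ be a birational morphism of surfaces with reduced fibers, and let $\cA$ be a component of an $f$-linear SOD of $\D(X)$. Then
\[
\cA=\langle e_1,\dots,e_r\rangle\qquad\text{or}\qquad\cA=\langle f^*\D(Y)\otimes L,\ e_1,\dots,e_r\rangle,
\]
where the $e_i$ are exceptional objects supported in the exceptional locus, and $L\in\D(X)$ is an object such that the functor $f^*(-)\otimes L$ is fully faithful.
\end{theorem}

The objects which occur here can be complicated, even when $f$ contracts no $(-2)$-curve.

\begin{example}
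Blow up a point, and then two distinct points of the exceptional curve. The three exceptional objects in~\eqref{eq:Orlov} generate the derived category of the wild graded quiver $\bullet\rightrightarrows\bullet\leftleftarrows\bullet$, in which parallel arrows have degrees $0$ and $1$. Mutations produce exceptional objects with arbitrarily many nonzero cohomology sheaves.
\end{example}

For this reason we do not try to classify the objects. Instead we restrict the SOD to the preimage of a general curve germ in $Y$. By the assumption on the fibers, this preimage is a nodal curve. We project some points of this curve to $\cA$ and study the graded endomorphism algebra $\Gamma$ of the result. A local computation at the nodes shows that $\Gamma$ is Gorenstein of dimension at most $1$ and has a semisimple stable category. The Euler form of $\Gamma$ vanishes, and a counting argument then finds a module which is its own syzygy. By Koszul duality, this module yields either an exceptional object or the object $L$.

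The same method applies to irregular ruled surfaces.

\begin{theorem}[$=$Theorem~\ref{thm:ruled}]
Let $X$ be a surface with a ruling over a curve of positive genus, all of whose fibers are reduced. Then every admissible subcategory of $\D(X)$ whose support is not $X$ has a full exceptional collection, and $\D(X)$ contains no phantom or quasi-phantom subcategory.
\end{theorem}

Our results do not settle Okawa's hypotheses in dimension $2$ completely. We expect that Theorem~\ref{thm:main-intro} holds without the assumption on the fibers, but the local computation (Lemma~\ref{lem:local}) needs a reduced curve. We also do not prove that the refined decomposition is a mutation of~\eqref{eq:Orlov}. When $\cO_X$ is acyclic, we only treat $f$-linear decompositions.

\subsection*{Relations to other works}
The use of projections of skyscraper sheaves and of twists by $\Pic^0$ goes back to Kawatani and Okawa~\cite{KO} and Lin~\cite{Lin}. Pirozhkov~\cite{Pir25} introduced twists by line bundles on thickenings of the support, and Section~\ref{sec:supports} is an adaptation of his argument. He treated admissible subcategories supported on a single $(-1)$-curve in~\cite{Pir20a}.

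The preprint~\cite{Kri} asserts that an admissible subcategory supported in the exceptional locus of any birational morphism of surfaces has a full exceptional collection. This would cover the first alternative in Theorem~\ref{thm:relative-intro}. We have not verified its argument and do not use it. The Jordan--H\"older property requires in addition the second alternative, which describes the component of full support.

Several ideas in Sections~\ref{sec:nodal} and~\ref{sec:relative} have models elsewhere. The orders in Lemma~\ref{lem:local} are B\"ackstr\"om orders~\cite{RR}. Their stable categories resemble those of gentle algebras~\cite{Kal}. Choosing a module of minimal size, as in Lemma~\ref{lem:count}, is in the spirit of Dlab and Ringel~\cite{DR}. The passage from an object with endomorphism algebra $\kk[\theta]$ on a fiber to an exceptional object on the total space is due to Kuznetsov and Shinder~\cite{KS}.

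\section{Supports of semiorthogonal components}\label{sec:supports}

We work over an algebraically closed field $\kk$ of arbitrary characteristic. Surfaces are smooth, projective, and connected. Functors between derived categories are derived. We write $\D_Z(X)$ and $\Perf_Z(X)$ for the bounded coherent and the perfect complexes supported in a closed subset $Z$. We put
\[
\Hom^*(b,a)=\bigoplus_j\Hom(b,a[j]),\qquad \cHom^*(b,a)=\bigoplus_j\mathcal H^j\cRHom(b,a).
\]

In an SOD $\D(X)=\langle\cA,\cB\rangle$ we have $\RHom(\cB,\cA)=0$, and every object $c$ lies in a triangle $b\to c\to a\to b[1]$ with $a\in\cA$ and $b\in\cB$. Both components are admissible. The support $\Supp\cA$ is the union of the supports of the objects of $\cA$. It is closed, being the support of a classical generator. Since $X$ is irreducible, at least one of $\Supp\cA$ and $\Supp\cB$ is $X$. The numerical Grothendieck group is additive in SODs, and has rank $\rho(X)+2$ for a surface $X$.

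\begin{definition}\label{def:linear}
Let $\pi\colon X\to T$ be a projective morphism. An SOD $\D(X)=\langle\cA,\cB\rangle$ is \emph{$\pi$-linear} if $\pi_*\cRHom(b,a)=0$ for all $a\in\cA$ and $b\in\cB$.
\end{definition}

In this case both components are stable under tensoring with $\pi^*\Perf(T)$, by the projection formula. Moreover the projections preserve $\D_Z(X)$ for every fiber $Z$ of $\pi$. Indeed, for $c\in\D_Z(X)$ we have both $a\simeq b[1]$ and $\RHom(b,a)=0$ on $X\setminus Z$, so $a$ and $b$ vanish there.

\begin{lemma}[{\cite{Pir20b}}]\label{lem:Albanese}
Every SOD of $\D(X)$ is linear with respect to the Albanese morphism $\pi$ of $X$.
\end{lemma}

\begin{proof}
The components are stable under $\Pic^0(X)$ by~\cite{KO}. Hence all twists of $\pi_*\cRHom(b,a)$ by $\Pic^0$ have no cohomology, and its Fourier--Mukai transform vanishes.
\end{proof}

From now on $X$ is a surface.

\begin{lemma}\label{lem:twist}
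Let $\D(X)=\langle\cA,\cB\rangle$, and let $Z\subsetneq X$ be a closed subset such that the projections preserve $\D_Z(X)$. Let $f\colon X\to Y$ be a birational morphism of surfaces such that $f^*K_Y\cdot C\ge0$ for all curves $C\subseteq Z$. Then
\[
Z\cap\Supp\cA\cap\Supp\cB\subseteq\Exc(f).
\]
\end{lemma}

\begin{proof}
Write $\D_Z(X)=\langle\cA_Z,\cB_Z\rangle$ for the induced SOD. The category $\D_Z(X)$ is the bounded derived category of coherent sheaves supported in $Z$. So the line bundles on the formal completion $\widehat X$ along $Z$ act on it.

We first show that $\cB_Z\otimes M\subseteq\cB_Z$ whenever $M\in\Pic\widehat X$ has degree $0$ on all curves in $Z$. The category $\D_Z(X)$ has a classical generator~\cite[Theorem~6.8]{Rou}, and its projections $a_0$ and $b_0$ generate $\cA_Z$ and $\cB_Z$. The desired inclusion is equivalent to $\RHom(b_0\otimes M,a_0)=0$. As $b_0$ is pushed forward from a thickening $Z'$ of $Z$, this condition depends only on $M|_{Z'}$. It defines an open neighborhood $U$ of the identity in $\Pic^0(Z')$. Since $\dim Z'\le1$, the group $\Pic^0(Z')$ consists of all line bundles of multidegree $0$, and every line bundle on $Z'$ lifts to $\widehat X$. The claim now follows from $U\cdot U=\Pic^0(Z')$.

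Let $x\in Z\setminus\Exc(f)$. For each curve $C\subseteq Z$ choose $f^*K_Y\cdot C$ formal curve germs transversal to $C$ at general points, and let $\Delta\subset\widehat X$ be the sum of all of them. Then $M=\cO(\Delta-f^*K_Y)$ has multidegree $0$, and $M\otimes\omega_X=\cO(\Delta+K_{X/Y})$ has a section $s$ with $s(x)\neq0$.

Let $b\to\kk(x)\to a\xrightarrow{\zeta}b[1]$ be the decomposition triangle. By Serre duality, the composition $s\circ\zeta\colon a\to b\otimes M\otimes\omega_X[1]$ is zero. So $\zeta$ vanishes near $x$, and $\kk(x)\simeq a\oplus b$ there. If $a$ vanishes near $x$, then $\Hom(a,a)=\Hom(\kk(x),a)=0$. Hence $\kk(x)\in\cB$ and $x\notin\Supp\cA$. Otherwise $b$ vanishes near $x$, and in the same way $x\notin\Supp\cB$.
\end{proof}

\begin{proposition}\label{prop:support}
Let $\D(X)=\langle\cA,\cB\rangle$, and let $f\colon X\to Y$ be a birational morphism of surfaces.
\begin{enumerate}
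\item The SOD is $f$-linear if and only if one of the components is supported in $\Exc(f)$.
\item If $K_Y$ is nef and $H^1(X,\cO_X)\oplus H^2(X,\cO_X)\neq0$, then the SOD is $f$-linear.
\item Suppose that one of the components has support $Z\neq X$, and that the curves in $Z$ have a negative definite intersection matrix. Then $Z=\Exc(g)$ for a birational morphism of surfaces $g\colon X\to X'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) If a component is supported in $\Exc(f)$, then $f_*\cRHom(b,a)$ has finite support and no cohomology, so it is zero. For the converse, apply Lemma~\ref{lem:twist} to the fibers $Z=\{x\}$ with $x\notin\Exc(f)$.

(2) If $H^0(X,\omega_X)\neq0$, then one of the components has support $Z\ne X$ by~\cite[Theorem~1.2]{KO}, and we apply Lemma~\ref{lem:twist} to $Z$. Otherwise $H^2(X,\cO_X)=0$, so the Picard scheme is smooth of positive dimension and the Albanese morphism is not constant. By Lemma~\ref{lem:Albanese} we can apply Lemma~\ref{lem:twist} to each of its fibers. In both cases $\Supp\cA\cap\Supp\cB\subseteq\Exc(f)$, and we conclude by (1).

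(3) Contract $(-1)$-curves in the successive images of $Z$ as long as possible. We obtain $g\colon X\to X'$ with $\Exc(g)\subseteq Z$. The curves in $g(Z)$ have negative self-intersection and are not $(-1)$-curves, so $K_{X'}$ is non-negative on them. Lemma~\ref{lem:twist} gives $Z\subseteq\Exc(g)$.
\end{proof}

\section{Semiorthogonal decompositions of nodal curves}\label{sec:nodal}

In this section, modules over a graded algebra are finitely generated graded right modules unless otherwise stated, and homomorphisms are homogeneous. A module or a sheaf on a curve is \emph{pure} if it has no nonzero submodule of finite length.

\subsection{Orders over a node}

\begin{lemma}\label{lem:local}
Let $P$ be a perfect complex over $O=\kk[[x,y]]/(xy)$, and suppose that $\Lambda=\Hom^*(P,P)$ is pure.
\begin{enumerate}
\item $\Ext^j_\Lambda(M,\Lambda)=0$ for every pure $\Lambda$-module $M$ and all $j>0$.
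\item Every non-invertible homomorphism between indecomposable pure $\Lambda$-modules factors through a projective module.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $K=\kk((x))\times\kk((y))$. Then $\Lambda\subset\Lambda\otimes_OK=\End(U_1)\times\End(U_2)$, where the graded vector spaces $U_1$ and $U_2$ are the cohomology of $P$ at the two generic points. One of them may be zero. For a graded $O$-lattice $\Xi\subset\Lambda\otimes K$ put
\[
\Xi^\#=\{g\in\Lambda\otimes K\mid \str(g\,\Xi)\subseteq O\},
\]
where $\str$ is the supertrace.

The complex $\RHom(P,P)$ is self-dual under the trace pairing. Its cohomology is maximal Cohen--Macaulay over the Gorenstein ring $O$. Therefore
\[
\Lambda=\Lambda^\#\simeq\RHom_O(\Lambda,O),
\]
and so $\RHom_\Lambda(M,\Lambda)\simeq\RHom_O(M,O)$. This proves (1). Together with its analogue for left modules, it also shows that pure $\Lambda$-modules are reflexive.

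Choose a graded $\kk[[x]]$-lattice $V\subset U_1$ which is stable under $\Lambda$. Refine $V\supset xV$ to a chain of graded left $\Lambda$-modules with simple quotients. Do the same in $U_2$. Let $\Theta\supseteq\Lambda$ be the order which preserves both chains, and let $J\subset\Theta$ be the ideal which kills all the successive quotients. Then $\rad\Lambda\subseteq J$.

In suitable homogeneous bases, $\Theta$ consists of the pairs of matrices over $\kk[[x]]$ and $\kk[[y]]$ which are block triangular modulo $x$ and $y$. The ideal $J$ consists of those which are strictly block triangular modulo $x$ and $y$. Thus $\Theta$ is a hereditary order with radical $J$. Its indecomposable pure modules are the shifts of $h\Theta$, where $h$ is a diagonal matrix unit.

The set $\str(g\,\Theta)$ is a module over $\kk[[x]]\times\kk[[y]]$. So it lies in $O$ if and only if it lies in the conductor $x\kk[[x]]\times y\kk[[y]]$. Testing on matrix units gives $\Theta^\#=J$. Hence
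\[
J=\Theta^\#\subseteq\Lambda^\#=\Lambda.
\]

Let $M$ be a pure module without projective summands. Every $\varphi\colon M\to\Lambda$ has image in $\rad\Lambda\subseteq J$. For $m\in M$ and $\vartheta\in\Theta$, the element $m\vartheta\in M\otimes K$ therefore satisfies $\varphi(m\vartheta)\in J\Theta\subseteq\Lambda$ for all $\varphi$. By reflexivity $m\vartheta\in M$. So $M$ is a $\Theta$-module.

It remains to consider a non-invertible $\Lambda$-homomorphism $h\Theta\to h'\Theta$. It is $\Theta$-linear, as one sees after tensoring with $K$. So it is left multiplication by an element $g\in h'Jh$. Since $g\Theta\subseteq J\subseteq\Lambda$, it factors as $h\Theta\xrightarrow{g}\Lambda\xrightarrow{h'}h'\Theta$. This proves (2).
\end{proof}

\subsection{Algebras with vanishing Euler form}

Let $\Gamma$ be a finite dimensional graded algebra whose injective dimension as a right module over itself is at most $1$. The same then holds on the left, because the dual of $\Gamma$ is a tilting module~\cite{Bon}. Let $\cG$ be the category of submodules of projective modules. We use the following standard facts~\cite{Buc}. The category $\cG$ is a Frobenius exact category, and its projective-injective objects are the projective modules. The syzygy functor $\Omega$ is an autoequivalence of its stable category. An exact sequence $0\to M'\to M\to M''\to0$ in $\cG$ gives a triangle $\Omega M''\to M'\to M\to M''$.

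\begin{lemma}\label{lem:count}
Let $\Gamma\neq0$ be as above, and assume the following.
\begin{enumerate}
\item[(i)] Every non-invertible homomorphism between indecomposable objects of $\cG$ factors through a projective module.
\item[(ii)] $\sum_j(-1)^j\dim\Hom(P',P''[j])=0$ for all projective modules $P'$ and $P''$, where $[j]$ is the shift of grading.
\end{enumerate}
Then there is a projective module $Q$ such that $\Hom^*(Q,Q)=\kk[\epsilon]/(\epsilon^2)$, the degree of $\epsilon$ is odd, and the kernel of $\epsilon$ on $Q$ equals its image.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of indecomposable non-projective objects of $\cG$, up to isomorphism and shift. For $N\in\Sigma$, let $P(N)\to N$ be the projective cover. Its kernel $\Omega N$ is again in $\Sigma$.

We repeatedly use the following remark. If $M'\to N\to M''$ is part of a triangle and $N\in\Sigma$, then $N$ is a direct summand of $M'$ or of $M''$. Otherwise both maps would be stably zero by (i), and then $N$ would be stably zero.

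\emph{Step 1. $\Hom^*(N,N)=\kk$ for $N\in\Sigma$.} The kernel and the image of a nonzero non-invertible endomorphism would be objects of $\cG$ of smaller dimension than $N$. This contradicts the remark. So every nonzero homogeneous endomorphism is invertible, and hence is a scalar.

\emph{Step 2. $\Omega N$ is a direct summand of $\rad P(N)$.} The exact sequence $0\to\Omega N\to\rad P(N)\to\rad N\to0$ gives a triangle with terms
\[
\Omega(\rad N)\to\Omega N\to\rad P(N).
\]
Since $N$ is not a summand of $\rad N$, the module $\Omega N$ is not a summand of $\Omega(\rad N)$. The remark proves the claim.

For each $N\in\Sigma$, choose an indecomposable summand $v(N)$ of $P(N)$ whose radical has $\Omega N$ as a summand. We regard $v$ as a map to the set of indecomposable projective modules up to shift. Let $p\geq1$ be the cardinality of that set. By Step~2 the set $\Sigma$ is finite. Let $m$ be the number of cycles of the permutation $\Omega$ of $\Sigma$.

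\emph{Step 3. $m\ge p$.} Consider the Grothendieck group of graded modules, modulo the relations $[M[1]]=-[M]$. It is free of rank $p$ on the simple modules. By (ii), the projective modules have class zero. So the class of a simple module is minus the class of the radical of its projective cover, and this radical is in $\cG$. Hence $\Sigma$ generates the group. As $[\Omega N]=-[N]$, one element from each cycle is enough.

\emph{Step 4. Some cycle has length $1$.} Suppose that $N\ne N'$ in $\Sigma$ and $v(N)=v(N')$. Then $\rad v(N)$ has two different summands, namely $\Omega N$ and a shift of $\Omega N'$. Therefore
\[
\dim N=\dim P(N)-\dim\Omega N>\dim\Omega N'.
\]
Consequently, if $S$ is a non-empty union of cycles and $N\in S$ has minimal dimension, then
\begin{equation}\label{eq:free}
v(N)\neq v(N')\quad\text{for all }N'\in S\setminus\{N\}.
\end{equation}
Removing the cycle of $N$ from $S$ thus makes $v(S)$ strictly smaller. Start with $S=\Sigma$ and do this $m-1$ times. One cycle $S$ remains, and $|v(S)|\le p-(m-1)\le1$. By~\eqref{eq:free} this cycle has only one element $N$.

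\emph{Step 5.} Put $Q=P(N)$. There is a non-split exact sequence
\[
0\to N[-d]\to Q\to N\to0
\]
for some $d$. Let $\epsilon$ be the composition $Q\to N\to Q[d]$. Its kernel equals its image. By Step~1 and non-splitness, every homomorphism from $Q$ to a shift of $N$ vanishes on $N[-d]$. So $\Hom^*(Q,N)$ has dimension $1$, and $\Hom^*(Q,Q)$ has dimension $2$. Finally, $d$ is odd by (ii).
\end{proof}

\subsection{Projections of points}

\begin{setting}\label{set:curve}
Let $Z$ be a connected reduced projective curve with at worst nodes. Let $F$ be one of the following projective schemes over $\kk[[u]]$, with $u$ vanishing on $Z$.
\begin{itemize}
\item $F=Z\cup\Spec\kk[[u]]$, where the closed point is glued to a smooth point of $Z$ so as to form a node.
\item $F=Z$.
\end{itemize}
Let $\Perf_Z(F)=\langle\cA_F,\cB_F\rangle$ be an SOD such that each component contains an object with support $Z$. Assume that all objects of $\cA_F$ have rank $0$. This is automatic if $F\neq Z$, since the rank of a perfect complex is locally constant.
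\end{setting}

We begin with two observations. First, the Euler form vanishes on $\cA_F$. Indeed, the class of $a'\in\cA_F$ in the Grothendieck group of coherent sheaves supported in $Z$ is a combination of classes of points, and $\chi(a,\kk(x))$ is the rank of $a$.

Second, let $a\in\cA_F$ and $b\in\cB_F$. As $\dim Z=1$, the local-to-global spectral sequence for $\RHom(b,a)=0$ degenerates. Hence
\begin{equation}\label{eq:acyclic}
\cHom^*(b,a)\text{ has no cohomology, and in particular it is pure.}
\end{equation}
At a smooth point of $F$, the complex $a$ is the sum of its shifted cohomology sheaves. Taking $b$ with support $Z$ in~\eqref{eq:acyclic}, we see that these sheaves are locally free there.

On each irreducible component $C$ of $Z$ choose a point $x_C$ which is smooth on $F$. Put $G=\bigoplus_C\kk(x_C)$, and let
\[
B\to G\to P\to B[1],\qquad P\in\cA_F,\quad B\in\cB_F,
\]
be its decomposition triangle. Put
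\[
\Gamma=\Hom^*(P,P),\qquad \cR=\cHom^*(P,P).
\]
Each map $\kk(x_C)\to P$ is nonzero, because $\kk(x_C)$ has a nonzero map to some object of $\cA_F$. So $x_C\in\Supp P$. By local freeness, $\Supp P=Z$.

\begin{proposition}\label{prop:Q}
There is a direct summand $Q$ of $P$ such that $\Hom^*(Q,Q)=\kk[\epsilon]/(\epsilon^2)$, the degree of $\epsilon$ is odd, and the kernel of $\epsilon$ on the sheaf $\cHom^*(P,Q)$ equals its image.
\end{proposition}

\begin{proof}
We identify $\Gamma$-modules with certain sheaves of $\cR$-modules, and then verify the assumptions of Lemma~\ref{lem:count} locally.

\emph{Step 1. The sheaf $\cR$.} At a closed point which is smooth on $F$, the stalk of $\cR$ is a graded matrix algebra over a discrete valuation ring. Near a node we have $P\simeq B[1]$, so $\cR$ is pure by~\eqref{eq:acyclic}. Thus Lemma~\ref{lem:local} applies to the completion $\Lambda_z$ of $\cR$ at each node $z$.

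Put $\cN=\cHom^*(B[1],P)$ and $\cT=\cHom^*(G,P)$. The sheaf $\cN$ has no cohomology and is pure. The sheaf $\cT$ has finite length, and its support is the set of the points $x_C$. So the connecting map from $\cT$ to $\cN$ is zero, and we have an exact sequence of left $\cR$-modules
\[
0\to\cN\to\cR\to\cT\to0.
\]
Away from the points $x_C$ we have $\cN=\cR$. At $x_C$, the stalk of $\cN$ is a nonzero pure module over a matrix algebra over a discrete valuation ring. Hence the functor $-\otimes_\cR\cN$ is exact and faithful.

\emph{Step 2. Modules over $\Gamma$.} Let $\cW$ be the category of coherent graded right $\cR$-modules $M$ such that $M\otimes_\cR\cN$ has no cohomology. It contains $\cR$, and its objects are pure. On a curve, the image of a map between sheaves without cohomology again has no cohomology. So $\cW$ is closed under kernels and cokernels.

For $M\in\cW$ the sequence
\[
0\to M\otimes_\cR\cN\to M\to M\otimes_\cR\cT\to0
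\]
is exact, because $M$ is projective at the points $x_C$. Therefore $H^1(M)=0$ and $H^0(M)=H^0(M\otimes_\cR\cT)$. If $M\neq0$, then $M$ is nonzero at some $x_C$ by purity, and so $H^0(M)\neq0$. Thus $H^0$ is exact and faithful on $\cW$, and the shifts of $\cR$ are projective generators of $\cW$. Since $H^1(\cR)=0$, we have $H^0(\cR)=\Gamma$. It follows that $H^0$ is an equivalence between $\cW$ and the category of $\Gamma$-modules.

\emph{Step 3. Higher extensions are local.} Let $M,M'\in\cW$, and let $P_\bullet\to M$ be a projective resolution in $\cW$. It is also a locally projective resolution over $\cR$. The terms of the complex $\cHom_\cR(P_\bullet,M')$ have no $H^1$, so its hypercohomology is $\Ext^\bullet_\Gamma(M,M')$. Its cohomology sheaves in positive degrees are supported at the nodes. Hence
\begin{equation}\label{eq:Ext}
\Ext^2_\Gamma(M,M')\simeq\bigoplus_z\Ext^2_{\Lambda_z}(M_z,M'_z),
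\end{equation}
where $M_z$ is the completed stalk.

\emph{Step 4. Conclusion.} By~\eqref{eq:Ext} and Lemma~\ref{lem:local}(1) we have $\Ext^2_\Gamma(-,\Gamma)=0$. So $\Gamma$ has injective dimension at most $1$. The vanishing of $\Ext^2$ into projective modules also identifies each group in~\eqref{eq:Ext} with the stable homomorphisms from the second syzygy. Every object of $\cG$ is stably a second syzygy. Thus $M\mapsto(M_z)_z$ is fully faithful on the stable category of $\cG$.

An indecomposable non-projective object of $\cG$ has a local stable endomorphism ring, so its image is stably indecomposable. Hence Lemma~\ref{lem:local}(2) implies condition (i) of Lemma~\ref{lem:count}. Condition (ii) is the vanishing of the Euler form on $\cA_F$.

The projective module given by Lemma~\ref{lem:count} is indecomposable. Up to shift it is therefore $\Hom^*(P,Q)$ for a summand $Q$ of $P$. The corresponding object of $\cW$ is $\cHom^*(P,Q)$, and the assertion follows.
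\end{proof}

We need Grothendieck's existence theorem in the following form~\cite[Section~8.5]{Lur}. Let $V$ be a proper scheme over a noetherian ring which is complete with respect to an ideal $\mathfrak a$. Then every compatible system of perfect complexes on the subschemes defined by the powers $\mathfrak a^j$ is induced by a perfect complex on $V$.

\begin{theorem}\label{thm:curve}
In Setting~\ref{set:curve}, one of the following holds.
\begin{enumerate}
\item[(A)] There is an object $I\in\D_Z(F)$ such that $\RHom(\cB_F,I)=0$ and $\Hom^*(I,I)=\kk[\theta]$, where the degree of $\theta$ is even and nonzero.
\item[(B)] $F\neq Z$, and there is an object $L_F\in\Perf(F)$ such that $\RHom(\cB_F,L_F)=0$ and $\RHom(L_F,L_F)=\kk[[u]]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $Q$ as in Proposition~\ref{prop:Q}, and put $d=\deg\epsilon$. The dg algebra $E=\RHom(Q,Q)$ is formal. Indeed, a higher product $m_j(\epsilon,\dots,\epsilon)$ with $j\geq3$ has degree $j(d-1)+2$, which is even and nonzero.

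As $Q$ is compact, the functor $-\otimes_EQ$ embeds the derived category of $E$ fully faithfully in the quasi-coherent derived category of $F$. Put $I=\kk\otimes_EQ$. It is supported in $Z$, and $\RHom(\cB_F,I)=0$ because the objects of $\cB_F$ are compact. We have
\[
\Hom^*(I,I)=\Ext^*_E(\kk,\kk)=
\begin{cases}
\kk[\theta],\quad\deg\theta=1-d,&\text{if }d\neq1,\\
\kk[[\theta]],\quad\deg\theta=0,&\text{if }d=1,
\end{cases}
\]
and the cone of $\theta$ is a shift of $Q$.

On an affine open set, the sections of $\cHom^*(P,Q)$ form a free module over $\kk[\epsilon]/(\epsilon^2)$. Hence $\cHom^*(P,I)=\cHom^*(P,Q)/\epsilon$, and $\cRHom(P,I)$ has bounded coherent cohomology. Since $\Supp P=Z$, the Hopkins--Neeman theorem~\cite{Nee} says that on an affine open set $P$ classically generates the perfect complexes supported in $Z$. In particular it generates the Koszul complex of $u$. Therefore
\begin{equation}\label{eq:cone}
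\Cone(u\colon I\to I)\in\D_Z(F).
\end{equation}
The endomorphism $u$ of $I$ is not invertible, because $I$ is nonzero and supported in $Z$. If it is zero, then $I\in\D_Z(F)$ by~\eqref{eq:cone}. This is the case when $d\ne1$, and we obtain (A).

Suppose that $d=1$. Then $\End(I)$ has infinite dimension, so $I\notin\D_Z(F)$. Hence $u$ is a nonzero non-unit of $\kk[[\theta]]$, and in particular $F\neq Z$. The cone of $u^j$ on $I$ is then an iterated extension of shifts of $Q$, so it is perfect.

Let $F_j\subset F$ be the subscheme defined by $u^j$, and let $I_j$ be the derived restriction of $I$ to $F_j$. The cone of $u^j$ restricts to $I_j\oplus I_j[1]$, so $I_j$ is perfect. By the existence theorem, the $I_j$ are the restrictions of an object $L_F\in\Perf(F)$.

The tower $(\cO_{F_j})_j$ is pro-isomorphic to the tower of the Koszul complexes of $u^j$. The theorem on formal functions therefore gives
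\begin{align*}
\RHom(b,L_F)&=\mathbf R\varprojlim\RHom\bigl(b,\Cone(u^j\colon I\to I)\bigr)=0\qquad(b\in\cB_F),\\
\RHom(L_F,L_F)&=\mathbf R\varprojlim\RHom_{F_j}(I_j,I_j)=\mathbf R\varprojlim\RHom\bigl(I,\Cone(u^j\colon I\to I)\bigr)=\kk[[\theta]].
\end{align*}
The last identification is induced by the restriction maps $\End(I)\to\End(I_j)$, so it respects the ring structures. After inverting $u$, the ring $\kk[[\theta]]$ becomes a field. On the other hand it becomes the endomorphism algebra of a complex of $\kk((u))$-vector spaces, since $F\setminus Z=\Spec\kk((u))$. So this field is $\kk((u))$, and $\kk[[\theta]]=\kk[[u]]$. We obtain (B).
\end{proof}

\section{Relative semiorthogonal decompositions of surfaces}\label{sec:relative}

Let $\pi\colon X\to T$ be a birational morphism of surfaces, or a \emph{ruling}, that is, a morphism onto a smooth curve with general fiber $\mathbf P^1$. Let $\D(X)=\langle\cA,\cB\rangle$ be a $\pi$-linear SOD. Let $y\in T$ be a closed point whose scheme-theoretic fiber $Z$ is a reduced curve. This curve has simple normal crossings.

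Put $R=\widehat\cO_{T,y}$ and $X_R=X\times_T\Spec R$. Pullback identifies $\D_Z(X)$ with $\D_Z(X_R)$. It also preserves $\RHom$ between an object of $\D_Z(X)$ and any object of $\D(X)$, in either order.

Let $t$ be a general element of the maximal ideal of $R$, and let $i\colon F\hookrightarrow X_R$ be its divisor. If $\pi$ is a ruling, then $F=Z$. If $\pi$ is birational, then $R=\kk[[t,u]]$ and $F$ is the union of $Z$ and a transversal germ $\Spec\kk[[u]]$. So $F$ is a curve as in Setting~\ref{set:curve}.

Write $\D_Z(X)=\langle\cA_Z,\cB_Z\rangle$ for the induced SOD. Let $\cA_F$ and $\cB_F$ be the thick subcategories of $\Perf_Z(F)$ generated by $i^*\cA_Z$ and $i^*\cB_Z$.

\begin{lemma}\label{lem:restriction}
We have $\Perf_Z(F)=\langle\cA_F,\cB_F\rangle$ and $i_*\cA_F\subseteq\cA_Z$. The categories $\cA_F$ and $\cB_F$ contain objects with supports $Z\cap\Supp\cA$ and $Z\cap\Supp\cB$, respectively.
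\end{lemma}

\begin{proof}
The object $i_*i^*a$ is the cone of $t$ on $a$. This gives the inclusion $i_*\cA_F\subseteq\cA_Z$, and the semiorthogonality follows by adjunction. Since $i_*$ is conservative, the pullback of a generator of $\D_Z(X)$ classically generates $\Perf_Z(F)$; see~\cite[Theorem~6.8]{Rou}. The objects which have a decomposition triangle form a thick subcategory, because the triangle is functorial and idempotents split in both components. So we have an SOD. For the last assertion, use the objects $i^*(c\otimes\pi^*\kk(y))$, where $c$ is a generator of $\cA$ or $\cB$.
\end{proof}

\begin{proposition}\label{prop:dichotomy}
Suppose that $Z\subseteq\Supp\cA\cap\Supp\cB$. If $\pi$ is a ruling, suppose also that the objects of $\cA_F$ have rank $0$. Then one of the following holds.
\begin{enumerate}
\item[(A)] $\cA$ contains an exceptional object supported in $Z$.
\item[(B)] $\pi$ is birational, and there is an object $L_R\in\Perf(X_R)$ such that $\RHom(L_R,L_R)=R$ and $\RHom(b|_{X_R},L_R)=0$ for all $b\in\cB$.
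\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:restriction} we can apply Theorem~\ref{thm:curve}.

In case (A) of that theorem put $e=i_*I$. It is right orthogonal to $\cB_Z$, so it lies in $\cA_Z$. As in~\cite{KS}, consider the triangle
\[
I[1]\to i^*i_*I\to I\xrightarrow{\gamma}I[2].
\]
It shows that $\RHom(e,e)=\RHom(i^*i_*I,I)$ is the cone of multiplication by $\gamma$ on $\kk[\theta]$. This cone has finite dimensional cohomology, so $\gamma\neq0$. Since $\deg\gamma=2$ and $\deg\theta$ is even, $\gamma$ is a nonzero scalar multiple of $\theta$. Hence $e$ is exceptional.

In case (B) we lift $L_F$ successively to the subschemes of $X_R$ defined by $t^j$. At each step the obstruction lies in $\Ext^2_F(L_F,L_F)=0$; see~\cite[Section~3]{Lie}. The existence theorem then gives $L_R\in\Perf(X_R)$ with $i^*L_R\simeq L_F$. The map $R\to\RHom(L_R,L_R)$ is a quasi-isomorphism modulo $t$, so it is a quasi-isomorphism by Nakayama's lemma. For $b\in\cB$ we have
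\[
0=\RHom_F\bigl(i^*(b\otimes\pi^*\kk(y)),L_F\bigr)\simeq\RHom(b|_{X_R},L_R)\otimes_R\kk[-2]\otimes_RR/(t).
\]
Nakayama's lemma again gives $\RHom(b|_{X_R},L_R)=0$.
\end{proof}

\begin{theorem}\label{thm:relative}
Let $f\colon X\to Y$ be a birational morphism of surfaces with reduced fibers, and let $\D(X)=\langle\cA,\cB\rangle$ be an $f$-linear SOD. Then there are exceptional objects $e_1,\dots,e_r$ supported in $\Exc(f)$ with the following property.
\begin{enumerate}
\item If $\Supp\cA\neq X$, then $\cA=\langle e_1,\dots,e_r\rangle$.
\item If $\Supp\cA=X$, then $\cA=\langle f^*\D(Y)\otimes L,e_1,\dots,e_r\rangle$. Here $L\in\D(X)$ is isomorphic to $\cO_X$ outside $\Exc(f)$, and $f^*(-)\otimes L$ is fully faithful.
\end{enumerate}
The same assertions hold for $\cB$.
\end{theorem}

\begin{proof}
The SOD $\langle\cB,\cA\otimes\omega_X^{-1}\rangle$ is also $f$-linear by Proposition~\ref{prop:support}(1). So it is enough to treat $\cA$.

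The length of an exceptional collection is at most $\rho(X)+2$. Choose a longest exceptional collection $e_1,\dots,e_r$ in $\cA$ supported in $\Exc(f)$, and write $\cA=\langle\cA',e_1,\dots,e_r\rangle$. Replace $\cA$ by $\cA'$ and $\cB$ by $\langle e_1,\dots,e_r,\cB\rangle$. The SOD is still $f$-linear by Proposition~\ref{prop:support}(1), and now $\cA$ contains no exceptional object supported in $\Exc(f)$.

By Proposition~\ref{prop:support}(1) and (3), we have $\Supp\cA\cap\Supp\cB=\Exc(g)$ for a birational morphism $g\colon X\to X'$ through which $f$ factors. The SOD is $g$-linear. The positive dimensional fibers of $g$ are Cartier divisors contained in fibers of $f$, so they are reduced. Apply Proposition~\ref{prop:dichotomy} to $g$. Case (A) is excluded, so we obtain an object $L_R$ at every point $y\in g(\Exc(g))$.

The complement of the closed fiber $Z$ in $X_R$ is the punctured spectrum of $R$. There $\cRHom(L_R,L_R)=\cO$, so $L_R$ is a shifted line bundle. This line bundle is trivial because $R$ is factorial. After a shift we may assume that $L_R\simeq\cO$ on $X_R\setminus Z$.

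(1) Suppose that $\Supp\cA\neq X$. Then some $b\in\cB$ has support $X$. If $\Exc(g)$ were not empty, the complex $\RHom(b|_{X_R},L_R)$ would be nonzero at the generic point of $\Spec R$, a contradiction. So $\Supp\cA=\Exc(g)=\emptyset$ and $\cA=0$.

(2) Suppose that $\Supp\cA=X$, so that $\Supp\cB=\Exc(g)$. The objects $\cO_{X_R}$ and $L_R$ are isomorphic in the quotient $\D(X_R)/\D_Z(X_R)=\D(X_R\setminus Z)$. So there are triangles
\[
M\to\cO_{X_R}\to T_1,\qquad T_2\to M\to L_R
\]
with $T_1,T_2\in\D_Z(X)$. The map to $T_1$ and the map from $T_2$ descend to $X$. Modifying $\cO_X$ in this way over each point $y$, we obtain an object $L\in\D(X)$. It is trivial outside $\Exc(g)$ and restricts to $L_R$ over each $y$.

It follows that $g_*\cRHom(L,L)=\cO_{X'}$, and that $g_*\cRHom(b,L)=0$ for $b\in\cB$. By the projection formula, $g^*(-)\otimes L$ is a fully faithful functor from $\D(X')$ to $\cA$. Its image contains $\kk(x)$ for every $x\notin\Exc(g)$. So the orthogonal of the image in $\cA$ is an admissible subcategory supported in $\Exc(g)$. It contains no exceptional object, and hence is zero by (1). Thus $\cA=g^*\D(X')\otimes L$.

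Finally, a $(-1)$-curve contracted by $X'\to Y$ would give an exceptional object of $\cA$ supported in $\Exc(f)$. Therefore $X'=Y$ and $g=f$.
\end{proof}

\section{Semiorthogonal decompositions of irregular surfaces}

\begin{theorem}\label{thm:main}
Let $X$ be a surface of non-negative Kodaira dimension with $H^1(X,\cO_X)\neq0$ or $H^2(X,\cO_X)\neq0$. Suppose that the morphism $f\colon X\to Y$ to the minimal model, a composition of $n$ blowups, has reduced fibers. Then every SOD of $\D(X)$ can be refined to an SOD with $n+1$ components, of which one is equivalent to $\D(Y)$ and each of the others is generated by an exceptional object supported in $\Exc(f)$.
\end{theorem}

\begin{proof}
Let $\cA$ be a component of the given SOD. By Proposition~\ref{prop:support}(2), the SOD $\langle\cA,{}^\perp\cA\rangle$ is $f$-linear. So Theorem~\ref{thm:relative} applies to every component, and yields a refinement into exceptional objects supported in $\Exc(f)$ and subcategories of the form $f^*\D(Y)\otimes L$.

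At least one subcategory of the latter kind occurs, since the supports cover $X$. At most one occurs, since each of them contains $\kk(x)$ for all $x\notin\Exc(f)$. Comparing the ranks of the numerical Grothendieck groups, we find that the number of exceptional objects is $\rho(X)-\rho(Y)=n$.
\end{proof}

\begin{corollary}\label{cor:JH}
Let $X$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item Every SOD of $\D(X)$ can be refined to one with indecomposable components. Any two such SODs have the same components, up to order and equivalence.
\item Every nonzero admissible subcategory has a nonzero numerical Grothendieck group. In particular it is neither a phantom nor a quasi-phantom.
\item Every exceptional collection in $\D(X)$ extends to one of length $n$ whose orthogonal is equivalent to $\D(Y)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The components in Theorem~\ref{thm:main} are indecomposable, by the case $X=Y$ of that theorem. Their numerical Grothendieck groups are nonzero. This gives (1) and (2). For (3), apply Theorem~\ref{thm:main} to the SOD formed by the members of the collection and their orthogonal. Then mutate the component equivalent to $\D(Y)$ past the new exceptional objects, so that it stands at the end.
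\end{proof}

We finish with the irregular surfaces of negative Kodaira dimension.

\begin{theorem}\label{thm:ruled}
Let $\pi\colon X\to T$ be a ruling with reduced fibers over a curve of positive genus, and let $\cA\subseteq\D(X)$ be a nonzero admissible subcategory. Then the numerical Grothendieck group of $\cA$ is nonzero. If $\Supp\cA\neq X$, then $\cA$ has a full exceptional collection.
\end{theorem}

\begin{proof}
Put $\cB={}^\perp\cA$. The curve $T$ embeds in the Albanese variety of $X$, so the SOD is $\pi$-linear by Lemma~\ref{lem:Albanese}.

Suppose first that $\Supp\cA$ dominates $T$. For every smooth fiber $F\simeq\mathbf P^1$, Lemma~\ref{lem:restriction} shows that $\cA_F$ is a nonzero semiorthogonal component of $\D(\mathbf P^1)$. So it contains a line bundle, whose pushforward lies in $\cA$. Hence $\Supp\cA=X$, and $\cA$ contains an object with nonzero numerical class.

Otherwise $\cA$ is supported in finitely many fibers. By induction on the rank of the numerical Grothendieck group, it is enough to find one exceptional object in $\cA$. Passing to an orthogonal summand, we may assume that $\cA$ is supported in a single fiber $F$.

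If $\Supp\cA\neq F$, then the curves in $\Supp\cA$ have a negative definite intersection matrix. By Proposition~\ref{prop:support}(3) we have $\Supp\cA=\Exc(g)$. The fibers of $g$ are reduced because $F$ is, and Theorem~\ref{thm:relative} applies.

Suppose that $\Supp\cA=F$. Let $H\subset X$ be an ample curve, and let $b$ be the projection of $\cO_H$ to $\cB$. It has rank $0$, and $c_1(b)\cdot F=H\cdot F>0$. If $a\in\cA_F$ has rank $r$, then
\[
0=\chi(b,i_*a)=-r\,(H\cdot F),
\]
so $r=0$. Proposition~\ref{prop:dichotomy} now provides an exceptional object in $\cA$.
\end{proof}

\end{document}
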